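\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\title[Point-source testing on rough domains]{Point-source testing in Maz'ya's endpoint inequality on rough domains}
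\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We characterize Maz'ya's endpoint inequality for $\int_\Omega\Phi(\nabla u)$ with $L^1$ Neumann data, without assuming any regularity of the boundary. In dimensions $d\ge3$, on every bounded domain with the Sobolev embedding, the inequality holds if and only if it holds for truncated Neumann Green functions. Measurable coefficients are allowed. In the plane, for even $\Phi$, testing on dipoles suffices on every domain, with absolute constants. The tests become explicit on simply connected planar domains and on Lipschitz domains of bounded solid-angle variation, including all convex bodies and Lipschitz polyhedra. Two planar $C^1$ domains show that the known criterion for Newton potentials is in general neither necessary nor sufficient.
\end{abstract}
\maketitle

\section{Introduction and main results}

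Let $d\ge2$, $p=d/(d-1)$, and let $\Phi:\R^d\to\R$ be positively $p$-homogeneous and Lipschitz on the unit sphere. Maz'ya conjectured \cite{M10,M18}, and Stolyarov proved \cite{S1}, that $\int_{\R^d}\Phi(\nabla u)$ is bounded by $\|\Delta u\|_1^p$ exactly when $\Phi$ has spherical mean zero. Maz'ya also asked (see \cite{S2}) about the inequality on a domain,
\begin{equation}\label{eq:mazya}
 \Bigl|\int_\Omega\Phi(\nabla u)\dd x\Bigr|
 \le C\bigl(\|\Delta u\|_{L^1(\Omega)}+\|\partial_nu\|_{L^1(\partial\Omega)}\bigr)^p .
\end{equation}
Stolyarov settled it for smooth domains \cite[Corollary~1.1]{S2}. Long and Zou \cite{LZ1} settled it for planar domains with Dini sides and finitely many corners, and gave a sufficient condition on strictly convex planar $C^1$ domains. Both papers extend $u$ to $\R^d$ with control of its Laplacian and then apply the potential inequality
\begin{equation}\label{eq:potential}
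 \Bigl|\int_\Omega\Phi(K*f)\dd x\Bigr|\le C\|f\|_{L^1(\R^d)}^p,\qquad K(x)=\frac{x}{|x|^d}.
\end{equation}
Long and Zou have since characterized \eqref{eq:potential} on all sets of finite measure by a point-mass test \cite[Theorem~1.1]{LZ2}. For \eqref{eq:mazya} itself we know of no criterion on general $C^1$ or Lipschitz domains, or on polyhedra in $\R^3$. This paper gives one.

\paragraph{The testing principle.}
For $d\ge3$ we assume only the Sobolev embedding of $W^{1,2}(\Omega)$. Theorem~\ref{thm:main} then reduces \eqref{eq:mazya} to one point source of either sign. Such a domain may look, at every scale, like several sheets joined through small holes. The boundary Harnack inequality can fail, and nearby poles can have very different Green functions. The earlier proofs all replace a cluster of sources by a single one, and that step is unavailable here.

\paragraph{Every planar domain.}
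When $d=2$ and $\Phi$ is even, no hypothesis on the domain is needed at all (Theorem~\ref{thm:plane}). Evenness is the main case: if $\Phi$ integrates to zero on every half-circle, then it is even.

\paragraph{Where the potential inequality is the right model.}
If the solid-angle variation of $\partial\Omega$ is bounded, then \eqref{eq:mazya} and \eqref{eq:potential} are equivalent (Theorem~\ref{thm:solid}). This gives explicit criteria for convex bodies and polyhedra in all dimensions. On $C^1$ domains neither inequality implies the other, and the extension used in \cite{S2,LZ1} need not exist (Theorem~\ref{thm:example}).

\paragraph{Method and earlier work.}
The proof of Theorem~\ref{thm:main} for $d\ge3$ is an induction on the number of poles that bounded solutions can tell apart across a range of scales. It is related in spirit to the decomposition of finite inhomogeneous Markov chains by Blackwell and Sonin \cite{Bl,So}. The Jacobian bound behind Theorem~\ref{thm:plane} is a form of Serre's compensated integrability \cite{Se}, and we use his transport argument. Distributing the integral among the sources, and the summation by parts in Section~\ref{sec:kernel}, follow ideas of \cite{LZ2}, which builds on the mass energies of \cite{S1}. The solid-angle condition is that of Kr\'al and of Burago and Maz'ya \cite{K,BM}.

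Section~\ref{sec:sobolev} treats Sobolev domains, Section~\ref{sec:plane} arbitrary planar domains, and Section~\ref{sec:lip} Lipschitz domains and the geometric criteria. Section~\ref{sec:scope} lists what is left open.

\paragraph{\bf Notation and constants.}
A domain is a connected open set. We write $\xi\wedge\eta=\xi_1\eta_2-\xi_2\eta_1$ and identify $\R^2$ with $\mathbb C$. Given a centre $y$, put
\[
 r(x)=|x-y|,\qquad \Omega_n=\Omega\cap B(y,2^n),\qquad S_n=\Omega_{n+1}\setminus\Omega_n .
\]
Only shells $S_n$ with $2^n\le\diam\Omega$ are used. A \emph{block} is an integer interval $I=[a,b)$, and $\Omega_I=\Omega_b\setminus\Omega_a$. Constants $C$ may depend on $d$, the domain and the ellipticity, but never on the centre, the block or the data.

\subsection{Hypotheses}
Let $A(x)$ be a measurable, real, symmetric, uniformly elliptic matrix. Let $\Psi(x,\xi)$ be measurable in $x$ and positively $p$-homogeneous in $\xi$, with
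\begin{equation}\label{eq:psi}
 |\Psi(x,\xi)-\Psi(x,\eta)|\le L|\xi-\eta|(|\xi|+|\eta|)^{p-1}.
\end{equation}
We suppress the variable $x$. Let $L^{1,2}(\Omega)$ be the Hilbert space of real functions with gradient in $L^2(\Omega)$, modulo constants, and put
\[
 N(u)=\sup\Bigl\{\int_\Omega A\nabla u\cdot\nabla\varphi:\ \varphi\in L^{1,2}(\Omega),\ |\varphi|\le1\Bigr\}.
\]
Let $\cC\in[0,\infty]$ be the least constant such that
\begin{equation}\label{eq:general}
 \Bigl|\int_\Omega\Psi(\nabla u)\dd x\Bigr|\le\cC\,N(u)^p
 \qquad(u\in L^{1,2}(\Omega),\ N(u)<\infty).
\end{equation}
For $A=\mathrm{Id}$ and $\Psi=\Phi$ this is the form of \eqref{eq:mazya} that makes sense on every domain. On Lipschitz domains it is equivalent to \eqref{eq:mazya} for $u\in C^\infty(\overline\Omega)$; see Remark~\ref{rem:smooth}.

\subsection{The Green-function criterion}
Let $G_y=G(\cdot,y)$ be the Green function of $1-\operatorname{div}A\nabla$ with the Neumann condition, and define
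\[
 \cT=\sup_{y\in\Omega,\ \rho>0,\ \pm}\Bigl|\int_{\Omega\setminus B(y,\rho)}\Psi(\pm\nabla G_y)\dd x\Bigr|.
\]

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^d$ be a bounded domain, and assume either that
\begin{enumerate}
\item[(a)] $d\ge3$ and $W^{1,2}(\Omega)\subset L^{2d/(d-2)}(\Omega)$, or that
\item[(b)] $d=2$ and $\Omega$ is Lipschitz.
\end{enumerate}
Then \eqref{eq:general} holds with a finite constant if and only if $\cT<\infty$. Moreover
\[
 C^{-1}(\cT+L)\le\cC+L\le C(\cT+L),
\]
with $C$ independent of $\Psi$.
\end{theorem}

Hypothesis (a) holds for Lipschitz domains, for $W^{1,2}$-extension domains and for John domains \cite{Bo}. It is equivalent to an isocapacitary inequality \cite{M11}.

\subsection{Planar domains}
In the remaining statements $A=\mathrm{Id}$ and $\Psi=\Phi$. For $d=2$ put $F(\vartheta)=\Phi(e^{i\vartheta})$. For discs $B,B'\Subset\Omega$, let $u_{B,B'}$ solve the Neumann problem with datum $\one_B/|B|-\one_{B'}/|B'|$, and let
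\[
 \cD=\sup_{B,B'}\Bigl|\int_\Omega\Phi(\nabla u_{B,B'})\dd x\Bigr|.
\]

\begin{theorem}\label{thm:plane}
For every domain $\Omega\subset\R^2$ and every even $\Phi$,
\[
 \tfrac14\cD\le\cC\le\tfrac12\cD+5\Lip F .
\]
\end{theorem}

\begin{theorem}\label{thm:conformal}
Let $\Omega\subsetneq\R^2$ be simply connected; $\Phi$ need not be even. Then $\cC<\infty$ if and only if $\int_0^{2\pi}F=0$ and
\begin{equation}\label{eq:conformal}
 \sup_{g,\ T>0}\Bigl|\int_0^T\!\!\int_0^\pi F\bigl(\arg g'(s+it)\bigr)\dd t\dd s\Bigr|<\infty,
\end{equation}
where $g$ runs over the conformal maps of the strip $\{0<\operatorname{Im}\zeta<\pi\}$ onto $\Omega$.
\end{theorem}

\subsection{Geometric criteria and their limits}
Put
\[
 \cP=\sup_{a\in\Omega,\ \rho>0,\ \pm}\Bigl|\int_{\Omega\setminus B(a,\rho)}\Phi(\pm K(x-a))\dd x\Bigr|.
\]
For bounded $\Omega$, \cite[Theorem~1.1]{LZ2} says that \eqref{eq:potential} holds for all bounded compactly supported $f$ if and only if $\cP<\infty$. (Exterior centres are also tested there. They can be moved into $\Omega$ at a bounded cost.)

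\begin{theorem}\label{thm:solid}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain with
\begin{equation}\label{eq:solid}
 \sup_{a\in\Omega}\int_{\partial\Omega}|n(x)\cdot K(x-a)|\dd\sigma(x)<\infty .
\end{equation}
Then \eqref{eq:mazya} holds if and only if $\cP<\infty$.
\end{theorem}

\begin{corollary}\label{cor:geom}
\textup{(i)} On a bounded convex domain, \eqref{eq:mazya} holds if and only if $\int_{\Sph^{d-1}}\Phi=0$ and
\[
 \sup_{a\in\Omega,\ \pm}\Bigl|\int_{\Sph^{d-1}}\Phi(\pm e)\log R(a,e)\dd\sigma(e)\Bigr|<\infty,
\]
where $R(a,e)$ is the distance from $a$ to $\partial\Omega$ in the direction $e$.

\textup{(ii)} On a Lipschitz polyhedron, \eqref{eq:mazya} holds if and only if $\int_{\Gamma\cap\Sph^{d-1}}\Phi(\pm e)\dd\sigma(e)=0$ for both signs and for the tangent cone $\Gamma$ at every point of $\overline\Omega$.
\end{corollary}

For $c\in\R$, let $\Omega^c\subset\R^2$ be a bounded domain, smooth away from $0$, which near $0$ coincides with
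\begin{equation}\label{eq:domain}
 \{e^{-s+i\vartheta}:|\vartheta|<\theta(s)/2\},\qquad
 \theta(s)=\pi+\frac{\sin\sqrt s}{\sqrt s}+\frac cs .
\end{equation}

\begin{theorem}\label{thm:example}
Each $\Omega^c$ is a $C^1$ domain. For $\Phi(\xi)=\xi_1^2-\xi_2^2$, inequality \eqref{eq:potential} holds on $\Omega^c$ if and only if $c=0$, and \eqref{eq:mazya} holds if and only if $c=1/\pi$. In particular, on $\Omega^0$ there is no $C$ such that every smooth $u$ agrees, up to a constant, with a compactly supported $w\in W^{1,2}(\R^2)$ whose Laplacian is a measure of total variation at most $CN(u)$.
\end{theorem}

\section{Testing under the Sobolev inequality}\label{sec:sobolev}

\subsection{Reduction to regular data}
For bounded $f$ with compact support in $\Omega$ and integral zero, let $u_f\in L^{1,2}(\Omega)$ solve $\int A\nabla u_f\cdot\nabla\varphi=\int f\varphi$ for all $\varphi\in L^{1,2}(\Omega)$.

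\begin{lemma}\label{lem:density}
On any domain, the functions $u_f$ with $f\in C_c^\infty(\Omega)$ and $\|f\|_1\le1$ are dense in $\{N\le1\}$ in the norm of $L^{1,2}(\Omega)$.
\end{lemma}
\begin{proof}
They form a convex set. If some $u$ with $N(u)\le1$ lay outside its closure, there would be $\varphi$ with $\sup_f\int f\varphi\le1<\int A\nabla u\cdot\nabla\varphi$. The supremum is half the essential oscillation of $\varphi$. Subtracting a constant from $\varphi$ contradicts $N(u)\le1$.
\end{proof}

The left side of \eqref{eq:general} is continuous on $L^{1,2}(\Omega)$ if $d=2$ or $\Omega$ is bounded. So it suffices to test the functions $u_f$.

\begin{remark}\label{rem:smooth}
Let $\Omega$ be bounded and Lipschitz, and $A=\mathrm{Id}$. For $u\in C^\infty(\overline\Omega)$, $N(u)$ is the sum of the two norms in \eqref{eq:mazya}. Conversely, for smooth $f$ the gradient of $u_f$ has nontangential limits and a nontangential maximal function in $L^2(\partial\Omega)$ \cite{JK}. Translate $u_f$ slightly in each boundary chart and glue by a partition of unity. This gives $u_j\in C^\infty(\overline\Omega)$ with $u_j\to u_f$ in energy and $N(u_j-u_f)\to0$. Hence \eqref{eq:mazya} and \eqref{eq:general} have the same best constant.
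\end{remark}

Put $W=W^{1,2}(\Omega)$ and $\cE(u,v)=\int_\Omega(A\nabla u\cdot\nabla v+uv)$. Under (a) or (b) the embedding $W\subset L^2$ is compact, so the Poincar\'e inequality holds. Neumann problems with bounded data have bounded solutions, by iterating $\varphi=G(f+\varphi)$. Duality gives $\|u\|_1\le CN(u)$ when $\int u=0$. Since such a $u_f$ equals $G(f+u_f)$, the upper bound in Theorem~\ref{thm:main} reduces to
\begin{equation}\label{eq:goal}
 \Bigl|\int_\Omega\Psi(\nabla Gg)\Bigr|\le C(\cT+L)\qquad(g\in L^2(\Omega),\ \|g\|_1=1).
\end{equation}

\subsection{Supersolutions}
Assume (a) for the rest of this section. A \emph{solution in} a set $E\subset\Omega$ is an $h\in W$ with $\cE(h,\varphi)=0$ for all $\varphi\in W$ vanishing outside $E$. Solutions are continuous in the interior of $E$. The Sobolev inequality gives Gaussian upper bounds for the heat kernel and Moser's local bound \cite{D,SC}. Thus
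\begin{equation}\label{eq:green}
 0<G(x,z)\le C|x-z|^{2-d},\qquad
 \sup_{\Omega\cap B(x,\rho)}h\le C\rho^{-d}\int_{\Omega\cap B(x,2\rho)}h
\end{equation}
for nonnegative solutions $h$ in $\Omega\cap B(x,2\rho)$, $\rho\le\diam\Omega$.

Let $H_t$ be the semigroup of $\cE$; then $H_t1=e^{-t}$. Let $\cS$ be the cone of nonnegative $v\in L^1(\Omega)$ with $H_tv\le v$ for all $t$. It contains the positive constants and the functions $G_z$, and $\|G_z\|_1=1$. We use the following standard facts.
\begin{itemize}
\item A bounded $v\ge0$ is in $\cS$ if and only if $v\in W$ and $\cE(v,\varphi)\ge0$ for $0\le\varphi\in W$. In that case $\cE(v,1)=\|v\|_1$.
\item By Jensen's inequality, $\cS$ is closed under nonnegative, concave, $1$-homogeneous functions of several variables, such as $\min(v,w)$ and $v^\beta w^{1-\beta}$ for $0<\beta<1$.
\item Each $v\in\cS$ is the increasing limit of $Gf_j$, where $f_j=j(v-H_{1/j}v)\ge0$ and $\|f_j\|_1\le\|v\|_1$.
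\item For bounded $v\in\cS$, the least element $\hat v$ of $\cS$ that equals $v$ on $\Omega_n$ is a solution in $\Omega\setminus\Omega_n$.
\end{itemize}
Testing with $\zeta^2/v$, for a cutoff $\zeta$, gives for nonzero $v\in\cS$ and all balls
\begin{equation}\label{eq:log}
 \int_{\Omega\cap B(x,\rho)}|\nabla\log v|^2\le C\rho^{d-2}.
\end{equation}
Call $w\ge0$ a \emph{Morrey weight} if $\int_{\Omega\cap B(x,\rho)}w\le C\rho^{d-p}$ for all balls. Note that $d-p=(d-2)p$. By \eqref{eq:green} and Minkowski's inequality,
\begin{equation}\label{eq:morrey}
 \int_{\Omega_n}v^tw\le C2^{n(d-2)(p-t)}\|v\|_1^t\qquad(v\in\cS,\ 1\le t<p).
\end{equation}
In particular $\nabla v=v\nabla\log v$ is integrable. Also $\int_{\Omega_n}v\le C4^n\|v\|_1$.

Let $\chi_n=\hat1$ be the equilibrium potential of $\Omega_n$. Its mass equals its energy, which is at most $C2^{n(d-2)}$. The last bound and \eqref{eq:green} therefore give
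\begin{equation}\label{eq:chi}
 \chi_n\le C(2^n/r)^{d-2}.
\end{equation}

\subsection{Two block quantities}
Fix $y\in\Omega$ and put $\gamma=(p-1)/2$. Let $\omega\ge0$ range over functions with $\int_{\Omega\cap B(x,\rho)}\omega^{2/(p-1)}\le\rho^{d-2}$ for all balls. By \eqref{eq:log}, $c|\nabla\log v|^{p-1}$ is such a function for a small fixed $c$, and $\omega|\nabla\log v|$ is a Morrey weight. For $U,V\in\cS$ set
\begin{align*}
 J_I(U,V)&=\int_{\Omega_I}VU^\gamma\,|\nabla\log(V/U)|\,\omega\,r^{-(d-2)\gamma},\\
 \ell^U_I(V)&=\int_{\Omega_I}VU^{p-1}\Psi(\pm\nabla\log U).
\end{align*}
The first is a seminorm in $V$, and the second is linear in $V$. Choose $C_0$ so that $G_z(x)\le C_0r(x)^{2-d}$ whenever $|z-y|\le r(x)/2$. Call $U\in\cS$ \emph{tame on} $I$ if $\|U\|_1\le1$ and $U\le C_0r^{2-d}$ on $\Omega_I$.

Let $\cJ(I)$ be the supremum of $J_I(U,V)$ over $\omega$ and over $U,V$ of mass at most one. Let $\cL(I)$ be the supremum of $|\ell^U_{I'}(V)|$ over both signs, blocks $I'\subset I$, functions $U$ tame on $I'$, and $\|V\|_1\le1$. Both quantities are monotone and subadditive in $I$. By \eqref{eq:morrey}, on a single shell they are at most $C$ and $CL$.

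\begin{proposition}\label{prop:blocks}
For every block, $\cJ(I)\le C$ and $\cL(I)\le C(\cT+L)$.
\end{proposition}

\subsection{Separation of poles}
Fix $0<\eps\le1/100$; its value, depending only on $d$, is chosen below. We say that $[a,b)$ \emph{separates} the points $z_1,\dots,z_k\in\Omega_a$ if there are solutions $h_1,\dots,h_k$ in $\Omega_b$ with
\[
 h_i\ge0,\qquad \sum_ih_i\le1,\qquad h_i(z_i)>1-\eps .
\]
By \eqref{eq:green}, $\frac12<h_i(z_i)\le C2^{-bd}\int_{\Omega_b}h_i$. Hence $k\le k_0$ for a fixed $k_0$.

For $w\in W$, let $P_nw$ be the solution in $\Omega_n$ that equals $w$ outside $\Omega_n$. If $w\ge0$ on $\Omega_n$, then $P_nw\ge0$ there. Also $0\le1-P_b1\le G\one_{\Omega_b}\le C4^b$. So every block with $2^b$ small enough separates one point.

The first lemma says that if no further pole can be separated, then the values at the $z_i$ control a solution.

\begin{lemma}\label{lem:contraction}
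There is $M=M(\eps,k_0)$ with the following property. Let $[a,b)$ separate $z_1,\dots,z_k$. Let $a\le n_0<\dots<n_M\le b$, where no $[n_j,n_{j+1})$ separates $k+1$ points. Then every bounded solution $h$ in $\Omega_{n_M}$ satisfies
\[
 \sup_{\Omega_{n_0}}|h|\le\tfrac12\sup_{\Omega_{n_M}}|h|+\max_i|h(z_i)| .
\]
\end{lemma}
\begin{proof}
Normalize so that $|h|\le1$, and fix $z_0\in\Omega_{n_0}$. Put $Z=(h,h_1,\dots,h_k)$, so that $|Z|^2\le2$. Put $\delta=1/20$ and $\sigma_j=P_{n_{j+1}}|Z|^2-|Z|^2\ge0$. For each $z\in\Omega_{n_0}$ the sum
\[
 \sum_jP_{n_j}\sigma_j(z)=P_{n_M}|Z|^2(z)-P_{n_0}|Z|^2(z)
\]
is at most $2$. If $M$ is large, there is thus an index $j$ for which $\sigma=\sigma_j/(\eps\delta^2)$ satisfies $P_{n_j}\sigma(z_i)\le\delta$ for all $0\le i\le k$.

Call $x\in\Omega_{n_j}$ \emph{stable} if $\sigma(x)<1$ and $|Z(x)|\ge\delta$. For such $x$ put $\psi_x=(1-\delta^{-2}|Z-Z(x)|^2)_+$, and write $P=P_{n_{j+1}}$. At the point $x$ we have $P|Z-Z(x)|^2=\sigma_j-(1-P1)|Z|^2$. Therefore
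\[
 P\psi_x(x)\ge1-\delta^{-2}\sigma_j(x)>1-\eps .
\]
If $k+1$ stable points had values of $Z$ at mutual distances at least $2\delta$, the functions $P\psi_x$ would separate them. So this cannot happen.

For each $i\ge1$ there is a stable $x_i$ with $h_i(x_i)>3/4$. Otherwise $h_i\le3/4+\sigma$ on $\Omega_{n_j}$, and applying $P_{n_j}$ at $z_i$ gives $1-\eps<3/4+\delta$. The values $Z(x_i)$ are more than $1/2$ apart. Hence every stable $x$ has $|Z(x)-Z(x_i)|<2\delta$ for some $i$, and if $h_l(x)>3/4$ then $i=l$. It follows that on $\Omega_{n_j}$
\[
 |h-h(x_i)|\le2\delta+8(1-h_i)+2\sigma,\qquad
 |h|\le\max_i|h(x_i)|+2\delta+\sigma .
\]
Apply $P_{n_j}$ to the first inequality at $z_i$, where $P_{n_j}1>1-\eps$. This gives $|h(x_i)|\le|h(z_i)|+4\delta+9\eps$. Apply it to the second at $z_0$. We get $|h(z_0)|\le\max_i|h(z_i)|+7\delta+9\eps$, and $7\delta+9\eps<1/2$.
\end{proof}

By \eqref{eq:chi} there is $j_0=j_0(\eps)$ such that $\chi_{b-j_0}\le\eps$ outside $\Omega_{b-1}$ for every $b$. In the next two lemmas $I=[a,b)$ separates $z_1,\dots,z_k$, we write $e_i=G_{z_i}$, and $I^\circ=[a+1,b-j_0)$ is assumed nonempty. Each $e_i$ is tame on $I^\circ$.

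\begin{lemma}\label{lem:overlap}
For $i\ne l$, $\min(e_i,e_l)$ agrees on $\Omega_{b-j_0}$ with some $w\in\cS$ of mass at most $4\eps$.
\end{lemma}
\begin{proof}
Let $n=b-j_0$, and let $w$ be the least element of $\cS$ equal to the bounded function $\min(e_i,e_l)$ on $\Omega_n$. The functions
\[
 g_1=\min(1-h_i+\eps,\chi_n),\qquad g_2=\min(h_i+\eps,\chi_n)
\]
are supersolutions in $\Omega_b$ and equal $\chi_n$ outside $\Omega_{b-1}$. So they belong to $\cS$. Since $g_1+g_2\ge1$ on $\Omega_n$ and $w$ is a solution elsewhere,
\[
 \|w\|_1=\cE\bigl(w,\min(1,g_1+g_2)\bigr)\le\cE(w,g_1)+\cE(w,g_2).
\]
For large $t$ we have $w\le\min(e_i,t)$. Hence $\cE(w,g_1)\le\cE(\min(e_i,t),g_1)$, which tends to $g_1(z_i)\le2\eps$ as $t\to\infty$. In the same way $\cE(w,g_2)\le g_2(z_l)\le2\eps$.
\end{proof}

Consequently, suppose that $V\in\cS$ and $V\le2\min(e_i,e_l)^\beta(e_i+e_l)^{1-\beta}$, with $0<\beta<1$. Then
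\begin{equation}\label{eq:small}
 V\text{ agrees on }\Omega_{I^\circ}\text{ with an element of }\cS\text{ of mass at most }8\eps^\beta,
\end{equation}
namely $\min\bigl(V,2w^\beta(e_i+e_l)^{1-\beta}\bigr)$.

\begin{lemma}\label{lem:poles}
Let $F_0,F_1$ vanish outside $\Omega_{I^\circ}$, with $|F_0|$ a multiple of a Morrey weight and $F_1$ bounded. Put $\ell_{I'}(V)=\int_{\Omega_{I'}}(F_0V+F_1\cdot\nabla V)$. Suppose that $|\ell_{I'}(V)|\le B\|V\|_1$ on $\cS$ whenever $I'$ is a single shell or separates $k+1$ points. Then
\[
 |\ell_I(V)|\le(CB+2\tau)\|V\|_1\quad(V\in\cS),\qquad
 \tau=\max_i\max_{I'\subset I}|\ell_{I'}(e_i)| .
\]
\end{lemma}
\begin{proof}
The function $G|F_0|$ is bounded, so each $\ell_{I'}$ is continuous on $W$. Let $\phi_{I'}\in W$ satisfy $\cE(\phi_{I'},\cdot)=\ell_{I'}$. It is a solution off $\Omega_{I'}$, and $\phi_{I'}(z_i)=\ell_{I'}(e_i)$. The least constant in $|\ell_{I'}(V)|\le C\|V\|_1$ on $\cS$ equals $\|\phi_{I'}\|_\infty$: test with $V=Gf$ for one inequality, and truncate $V$ for the other.

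Put $n_0=a$. Let $n_{j+1}$ be the least $n\in(n_j,b]$ such that $[n_j,n)$ does not separate $k+1$ points, or $b$ if there is none. Stop on reaching $b$. Each piece $[n_j,n_{j+1})$ consists of one shell and a block that is empty or separates $k+1$ points. So its function $\phi$ is bounded by $2B$.

Let $X_j=\sup_{\Omega_{n_j}}|\phi_{[n_j,b)}|$. If at most $M$ pieces lie beyond $n_j$, then $X_j\le2MB$. Otherwise Lemma~\ref{lem:contraction}, applied to $\phi_{[n_{j+M},b)}$, gives
\[
 X_j\le2MB+\tfrac12X_{j+M}+\tau .
\]
Hence $X_j\le4MB+2\tau$ for all $j$.

By the maximum principle, the function $\phi$ of the shell $S_n$ is bounded by $B\chi_{n+1}$. At a point of the $j$th piece, the later pieces contribute at most $X_{j+1}$ and the piece itself at most $2B$. The earlier shells contribute at most $CB$, by \eqref{eq:chi}. Points of $\Omega_a$ and points outside $\Omega_b$ involve only the first or the last of these terms. Thus $\|\phi_I\|_\infty\le CB+2\tau$.
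\end{proof}

\subsection{The induction}
\begin{proof}[Proof of Proposition~\ref{prop:blocks}]
We prove each bound for blocks that separate $k$ points, by downward induction on $k$. There are no such blocks for $k>k_0$. The case $k=1$ covers all blocks, up to a bounded number of large shells. Let $I$ separate $z_1,\dots,z_k$. Removing $j_0+1$ shells costs a constant, so it suffices to treat $I^\circ$.

\emph{The bound for $\cJ$.} Write $J=J_{I^\circ}$, and let $U,V$ have mass at most one. Then $J(U,V)$ is the supremum of $\int F_1\cdot(\nabla V-V\nabla\log U)$ over bounded $F_1$ with $|F_1|\le U^\gamma\omega r^{-(d-2)\gamma}\one_{\Omega_{I^\circ}}$. Lemma~\ref{lem:poles} and the induction hypothesis give
\[
 J(U,V)\le C+2\max_iJ(U,e_i).
\]
Now exchange the roles of the two functions:
\[
 J(U,e_i)=\gamma^{-1}J\bigl(e_i,U^\gamma e_i^{1-\gamma}\bigr).
\]
The new second argument is in $\cS$ and has mass at most one. A second application of Lemma~\ref{lem:poles} yields
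\[
 J(U,V)\le C+4\gamma^{-1}\max_{i,l}J(e_i,e_l).
\]
The terms with $i=l$ vanish. For $i\ne l$, put $E=e_i+e_l$ and $t=e_l/E$. Then
\[
 e_le_i^\gamma|\nabla\log(e_l/e_i)|=E^{1+\gamma}(1-t)^{\gamma-1}|\nabla t|\le C_dE^{1+\gamma}|\nabla\Theta(t)|,
\]
where $\Theta(t)=\min(t,(1-t)^\gamma)$ is concave. So $J(e_i,e_l)\le C_dJ(E,E\Theta(t))$. The function $E\Theta(t)$ is in $\cS$ and is at most $\min(e_i,e_l)^\gamma E^{1-\gamma}$. By \eqref{eq:small},
\[
 \cJ(I^\circ)\le C+C_d\eps^\gamma\cJ(I^\circ).
\]
Here $C_d$ depends only on $d$, and $\cJ(I^\circ)$ is finite. For small $\eps$ the last term is absorbed. This proves the bound for $\cJ$ on all blocks.

\emph{The bound for $\cL$.} Let $I'\subset I^\circ$ and let $U$ be tame on $I'$. Below, $I''$ denotes any subblock of $I'$. By Lemma~\ref{lem:poles},
\[
 |\ell^U_{I'}(V)|\le C(\cT+L)+2\max|\ell^U_{I''}(e_i)|.
\]
Tameness gives $U^{p-1}\le CU^\gamma r^{-(d-2)\gamma}$. So \eqref{eq:psi} and the bound for $\cJ$ let us replace $\nabla\log U$ by $\nabla\log e_i$:
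\[
 \ell^U_{I''}(e_i)=\ell^{e_i}_{I''}\bigl(U^{p-1}e_i^{2-p}\bigr)+O(L).
\]
Applying Lemma~\ref{lem:poles} again, we obtain
\[
 |\ell^U_{I'}(V)|\le C(\cT+L)+4\max|\ell^{e_i}_{I''}(e_l)|.
\]
If $l=i$, the last integral is $\int_{\Omega_{I''}}\Psi(\pm\nabla e_i)$. Recentring the annulus at $z_i$ changes it by $O(L)$, by \eqref{eq:green} and \eqref{eq:log}. So it is at most $2\cT+CL$ in absolute value.

If $l\ne i$, let $E=e_i+e_l$ and $t=e_l/E$ as before, and note that $E/2$ is tame. Since $|\nabla\log(E/e_i)|\le|\nabla\log(e_l/e_i)|$, the same replacement gives
\[
 \ell^{e_i}_{I''}(e_l)=2^{p-1}\ell^{E/2}_{I''}\bigl(E\,t(1-t)^{p-1}\bigr)+O(L).
\]
The function $t(1-t)^{p-1}$ is concave and at most $\min(t,1-t)^{p-1}$. By \eqref{eq:small},
\[
 \cL(I^\circ)\le C(\cT+L)+C_d\eps^{p-1}\cL(I^\circ),
\]
and we absorb the last term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} under \textup{(a)}]
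Given $y$ and $\rho$, put $v=\min(G_y,C_0\rho^{2-d})$. Then $N(v)\le2$, and $v=G_y$ outside $B(y,\rho)$. By \eqref{eq:log}, $\int_{\Omega\cap B(y,\rho)}|\nabla v|^p\le C$. Testing with $\pm v$ gives $\cT\le2^p\cC+CL$.

To prove \eqref{eq:goal}, let $u=Gg$, $U_\pm=Gg_\pm$, $U=U_++U_-$ and $h=u/U\in[-1,1]$. Since $\int G_y|g(y)|\dd y=U$, it suffices to bound $\int_{\Omega_I}G_yU^{-1}\Psi(\nabla u)$ uniformly in $y$ and $I$. Put $e=G_y$, which is tame on every block. We have
\[
 |\nabla u-u\nabla\log e|\le\sum_\pm U_\pm|\nabla\log(U_\pm/e)| .
\]
Take for $\omega$ a small multiple of $(|\nabla\log U_+|+|\nabla\log U_-|+|\nabla\log e|)^{p-1}$, omitting a term if $U_+$ or $U_-$ vanishes. By \eqref{eq:psi} and $U^{p-2}\le U_\pm^{p-2}$, replacing $\nabla u$ by $u\nabla\log e$ costs at most
\[
 CL\sum_\pm\int_{\Omega_I}e\,U_\pm^{p-1}|\nabla\log(U_\pm/e)|\,\omega
 \le CL\sum_\pm J_I\bigl(e,U_\pm^{p-1}e^{2-p}\bigr)\le CL .
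\]
What remains is the sum over both signs of $\ell^e_I(e^{2-p}U^{p-1}h_\pm^p)$. Direct differentiation shows that $(d^2-h_\pm^p)^{1/(p-1)}$ is concave on $[-1,1]$. Hence $\widetilde U=U(d^2-h_\pm^p)^{1/(p-1)}$ lies in $\cS$, and
\[
 e^{2-p}U^{p-1}h_\pm^p=d^2e^{2-p}U^{p-1}-e^{2-p}\widetilde U^{p-1}.
\]
This is a difference of two elements of $\cS$ of mass at most $d^2$. Proposition~\ref{prop:blocks} finishes the proof.
\end{proof}

\section{Arbitrary planar domains}\label{sec:plane}

\subsection{A Jacobian bound with an absolute constant}
\begin{proposition}\label{prop:jacobian}
For every domain $\Omega\subset\R^2$ and all bounded compactly supported $f_1,f_2$ of integral zero,
\[
 \int_\Omega|\nabla u_{f_1}\wedge\nabla u_{f_2}|\le\tfrac14\|f_1\|_1\|f_2\|_1 .
\]
\end{proposition}
\begin{proof}
The map $w=(u_{f_1},u_{f_2})$ is $C^1$ in $\Omega$. It is bounded, because truncating a component outside its range on $\supp f_i$ cannot increase its energy. Let $D$ be an open disc containing the closure of $w(\Omega)$, and let $m(\xi)$ be the number of preimages of $\xi$.

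Let $\varrho$ be a smooth positive probability density on $\overline D$, and let $a_1,a_2>0$. By the theorems of Brenier and Caffarelli \cite{Br,C}, there is a convex $\psi\in C^2(D)$ with $|\partial_i\psi|\le a_i$ and $\det D^2\psi=4a_1a_2\varrho$. Test the equation for $u_{f_i}$ with $\partial_i\psi(w)$ and add. The arithmetic--geometric mean inequality and the area formula give
\[
 a_1\|f_1\|_1+a_2\|f_2\|_1\ge\int_\Omega\operatorname{tr}\bigl(D^2\psi(w)\nabla w\nabla w^{\mathsf T}\bigr)
 \ge4\sqrt{a_1a_2}\int_D\sqrt\varrho\,m .
\]
Optimizing in $a_1,a_2$ and $\varrho$ yields $\int m^2\le\frac14\|f_1\|_1\|f_2\|_1$. Since $m$ is integer-valued, $\int_\Omega|\det\nabla w|=\int m\le\int m^2$.
\end{proof}

\subsection{Approximate polarization}
\begin{lemma}\label{lem:polar}
Let $\Phi$ be even and $\Lambda=\Lip F$. Let $\mu$ be a finite signed measure of total mass zero, and let $y\mapsto k_y\in\R^2$ be in $L^2(|\mu|)$. Then
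\[
 \Bigl|\Phi\Bigl(\int k\dd\mu\Bigr)+\frac12\iint\Phi(k_y-k_z)\dd\mu\dd\mu\Bigr|
 \le5\Lambda\iint|k_y\wedge k_z|\dd|\mu|\dd|\mu| .
\]
\end{lemma}
\begin{proof}
Write $F(\xi)=\Phi(\xi)/|\xi|^2$, with any value at $\xi=0$. As $F$ is even, $|F(\xi)-F(\eta)|\le\Lambda\vartheta$, where $\vartheta\in[0,\pi/2]$ is the angle between the two lines. Therefore
\begin{equation}\label{eq:angles}
 |F(\xi)-F(\eta)|\,|\xi||\eta|\le\tfrac\pi2\Lambda|\xi\wedge\eta|,\qquad
 |F(\xi)-F(\eta)|\,|\xi\cdot\eta|\le\Lambda|\xi\wedge\eta| .
\end{equation}
Put $Q(\xi,\eta)=\frac12[\Phi(\xi)+\Phi(\eta)-\Phi(\xi-\eta)]$. Then
\[
 2Q(\xi,\eta)-2F(\xi)\,\xi\cdot\eta=(F(\eta)-F(\xi))|\eta|^2-(F(\xi-\eta)-F(\xi))|\xi-\eta|^2 .
\]
If $|\eta|\le|\xi|$, the first bound in \eqref{eq:angles} gives $|Q-F(\xi)\,\xi\cdot\eta|\le\frac{3\pi}4\Lambda|\xi\wedge\eta|$. By symmetry and the second bound, the same holds for all $\xi,\eta$ with the constant $\frac{3\pi}4+1$.

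Let $\xi=\int k\dd\mu$. Since $\mu$ has mass zero, $-\frac12\iint\Phi(k_y-k_z)\dd\mu\dd\mu=\iint Q(k_y,k_z)\dd\mu\dd\mu$. Replacing $Q(k_y,k_z)$ by $F(k_y)\,k_y\cdot k_z$ turns this into $\int F(k_y)\,k_y\cdot\xi\dd\mu(y)$. Replacing $F(k_y)$ by $F(\xi)$, by the second bound in \eqref{eq:angles}, turns it into $\Phi(\xi)$. The total constant is $\frac{3\pi}4+2<5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
The lower bound follows from $N(u_{B,B'})\le2$. Let $f\in C_c^\infty(\Omega)$ have integral zero and $\|f\|_1\le1$. Fix $o\in\supp f$ and a small $\delta>0$, and put $k_y=\nabla u_{B(y,\delta),B(o,\delta)}$. Then $\int k_yf(y)\dd y=\nabla u_{f_\delta}$, where $f_\delta$ is the average of $f$ over discs of radius $\delta$. Also $k_y-k_z=\nabla u_{B(y,\delta),B(z,\delta)}$.

Apply Lemma~\ref{lem:polar} with $\mu=f\dd y$ at each point of $\Omega$, and integrate. Proposition~\ref{prop:jacobian} gives $\int_\Omega|k_y\wedge k_z|\le1$, so
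\[
 \Bigl|\int_\Omega\Phi(\nabla u_{f_\delta})\Bigr|\le\tfrac12\cD+5\Lip F .
\]
Let $\delta\to0$ and use Lemma~\ref{lem:density}.
\end{proof}

\section{Lipschitz domains and geometric criteria}\label{sec:lip}

\subsection{Kernel estimates and the planar Lipschitz case}\label{sec:kernel}
Let $\Omega\subset\R^d$, $d\ge2$, be bounded and Lipschitz. Flattening and reflection reduce boundary estimates to the interior estimates of De Giorgi, Nash, Moser and Meyers \cite{SC,Me}. They give $\alpha\in(0,1)$ and $q>2$ with the following properties. First, $G$ is symmetric, $G(x,y)\le C|x-y|^{1-d}$, and
\begin{equation}\label{eq:holder}
 |G(x,y)-G(x,z)|\le C|y-z|^\alpha|x-y|^{2-d-\alpha}\qquad(2|y-z|\le|x-y|).
\end{equation}
Second, if $-\operatorname{div}A\nabla w=g$ in $\Omega\cap B(x,2\rho)$ with zero Neumann data, then
\begin{equation}\label{eq:meyers}
 \rho^{-d/q}\|\nabla w\|_{L^q(\Omega\cap B(x,\rho))}
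 \le C\rho^{-d-1}\inf_c\|w-c\|_{L^1(\Omega\cap B(x,2\rho))}+C\rho\|g\|_\infty .
\end{equation}

Put $k_y=\nabla G_y$ for $y\in\overline\Omega$, and $\|g\|_{t,n}=2^{n(d-1-d/t)}\|g\|_{L^t(S_n)}$. Define $s\in(1,p)$ by $1/s+(p-1)/q=1$. H\"older's inequality gives
\begin{equation}\label{eq:pairing}
 \int_{S_n}|g|^{p-1}|h|\le\|g\|_{q,n}^{p-1}\|h\|_{s,n},\qquad
 \int_{S_n}|g||h|^{p-1}\le C\|g\|_{q,n}\|h\|_{s,n}^{p-1}.
\end{equation}
With $\lambda=2^{-n}|z-y|$, we have
\begin{equation}\label{eq:kernel}
 \|k_y\|_{q,n}\le C,\qquad
 \|k_z-k_y\|_{s,n}\le C\lambda^\alpha\ \ (\lambda<1),\qquad
 \|k_z\|_{s,n}\le C\lambda^{-\alpha}\ \ (\lambda\ge1).
\end{equation}
Indeed, the first bound, and the other two when $\lambda\notin[1/8,8]$, follow from \eqref{eq:holder} and \eqref{eq:meyers} on balls of radius $2^{n-3}$ covering $S_n$. For the remaining $\lambda$, sum the first bound over the shells centred at $z$ and use $s<p$.

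For a finite measure $\mu$ on $\overline\Omega$, write
\[
 m_n=\mu(B(y,2^n)),\quad M_n=|\mu|(B(y,2^n)),\quad a_j=M_j-M_{j-1},\quad
 \delta_n=\sum_j2^{-\alpha|j-n|}a_j .
\]
Let $R_n=\int|k_z-\one_{B(y,2^n)}(z)k_y|\dd|\mu|(z)$. By \eqref{eq:kernel},
\begin{equation}\label{eq:replace}
 |\nabla G\mu-m_nk_y|\le R_n,\qquad \|R_n\|_{s,n}\le C\delta_n,\qquad \sum_n\delta_n\le C\|\mu\| .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main} under \textup{(b)}]
The argument works for all $d\ge2$. Let $v$ be the average of $G_z$ over $z\in\Omega\cap B(y,\rho)$, so that $N(v)\le2$. By \eqref{eq:kernel}, \eqref{eq:meyers} and the Poincar\'e inequality, $\int_{\Omega\cap B(y,4\rho)}|\nabla v|^p\le C$ and $\|\nabla v\|_{q,n}\le C$ for $2^n\ge\rho$. By \eqref{eq:pairing} and \eqref{eq:kernel}, replacing $\nabla v$ by $k_y$ outside $B(y,\rho)$ costs $O(L)$. Thus $\cT\le2^p\cC+CL$.

For \eqref{eq:goal}, let $\mu=g\dd x$, $u=G\mu$ and $Y=\int|k_z|\dd|\mu|(z)$. Put $H(\xi,t)=\Psi(\xi)/t$ for $|\xi|\le t$, with $H(0,0)=0$. Then
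\[
 \Psi(\nabla u)=\int H(\nabla u,Y)\,|k_y|\dd|\mu|(y).
\]
Fix $y\in\supp\mu$. On $S_n$ the pair $(\nabla u,Y)$ is within $2R_n$ of $(m_nk_y,M_n|k_y|)$. The function $H$ is homogeneous of degree $p-1\le1$ and Lipschitz away from the origin. So its values at these two pairs differ by at most $CLR_n(M_n|k_y|+R_n)^{p-2}$. By \eqref{eq:pairing},
\[
 \int_{S_n}H(\nabla u,Y)|k_y|=M_n^{-1}\int_{S_n}\Psi(m_nk_y)+O\bigl(L\delta_n(M_n+\delta_n)^{p-2}\bigr).
\]
Since $M_n+\delta_n\ge2^{-\alpha|j-n|}M_j$ for all $j$, the errors sum to at most
\[
 CL\sum_ja_jM_j^{p-2}\le CL\int_0^1t^{p-2}\dd t .
\]
The main terms are $\int_{S_n}\Psi(\pm k_y)$ with coefficients $(m_n)_\pm^p/M_n\le1$. The increments of these coefficients are $O(a_nM_n^{p-2})$, so their total variation is bounded. Summation by parts bounds the sum of the main terms by $C\cT$. Integrating in $y$ proves \eqref{eq:goal}.
\end{proof}

\subsection{Replacing the Green function by a trial function}
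For a vector field $g$ put $T_I(g)=\max_{I'\subset I,\ \pm}|\int_{\Omega_{I'}}\Psi(\pm g)|$, and let $T_I(y)=T_I(k_y)$ with shells centred at $y$. Thus $\cT<\infty$ if and only if $T_I(y)$ is bounded in $y\in\Omega$ and $I$. By \eqref{eq:pairing} and \eqref{eq:kernel},
\begin{equation}\label{eq:move}
 |T_I(y)-T_I(z)|\le CL\qquad\text{if }|y-z|\le2^{\min I}.
\end{equation}

\begin{lemma}\label{lem:trial}
Let $y\in\overline\Omega$. Let $v\in W$ satisfy $\int A\nabla v\cdot\nabla\varphi=\int\varphi\dd\mu$ for $\varphi\in W\cap C(\overline\Omega)$, where $\|\mu\|\le B$. Suppose that, for $n\in I$,
\[
 |\nabla v|\le B2^{n(1-d)}\ \text{ on }S_n,\qquad m_n=\mu(B(y,2^n))\ge1/B .
\]
Then $T_I(\nabla v)+L$ and $T_I(y)+L$ are comparable, with constants depending also on $B$.
\end{lemma}
\begin{proof}
Normalize $\int v=0$. Then $v=G(\mu+v\dd x)$, $\|v\|_1\le CB$, and $\int_{\Omega_n}|v|\le CB2^n$. By \eqref{eq:replace}, $\sum_n\|\nabla v-m_nk_y\|_{s,n}\le CB$. So \eqref{eq:pairing} gives
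\[
 \sum_{n\in I}\Bigl|\int_{S_n}\Psi(\pm\nabla v)-m_n^p\int_{S_n}\Psi(\pm k_y)\Bigr|\le C_BL .
\]
Both $m_n^p$ and $m_n^{-p}$ have bounded variation on $I$. Sum by parts.
\end{proof}

\subsection{Solid angles, convex bodies and polyhedra}
\begin{proof}[Proof of Theorem~\ref{thm:solid}]
Fix $y\in\Omega$ and a block $I$. Let $v$ be the Newton potential of a radial probability density supported in a tiny ball about $y$. On $\Omega_I$, $\nabla v$ is a fixed multiple of $-K(x-y)$. By \eqref{eq:solid}, the Neumann datum $\mu$ of $v$ has uniformly bounded mass. By the divergence theorem, $\mu(B(y,\rho))$ is the proportion of the sphere $\partial B(y,\rho)$ that lies in $\Omega$, for almost every $\rho$ beyond the tiny radius. The cone property bounds this from below for $\rho\le\rho_0(\Omega)$. Only boundedly many shells are larger. So Lemma~\ref{lem:trial} shows that $\cT<\infty$ if and only if $\cP<\infty$. Apply Theorem~\ref{thm:main}.
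\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:geom}]
Condition \eqref{eq:solid} holds in both cases. For a convex domain the integral equals $|\Sph^{d-1}|$, and each flat face contributes at most half of that. We also use that moving the centre $a$ by a distance $\delta\le\rho/2$ changes the integral of $\Phi(\pm K(x-a))$ over $\Omega\cap\{\rho<|x-a|<\rho'\}$ by $O(\delta/\rho)$.

(i) If $\rho\le\dist(a,\partial\Omega)$, the integral in $\cP$ equals $\int\Phi(\pm e)\log(R(a,e)/\rho)\dd\sigma(e)$. This proves necessity. For larger $\rho\le\diam\Omega$, move $a$ by at most $\rho/2$ to a point at distance at least $c\rho$ from $\partial\Omega$, and then decrease $\rho$ to $c\rho$. Both steps cost $O(1)$.

(ii) A nonzero cone integral makes $\cP$ diverge logarithmically at the corresponding point. Conversely, suppose all cone integrals vanish, and fix $a$ and a large constant $\Lambda$. For all but boundedly many small $n$, no hyperplane of a face has its distance from $a$ in $[2^n/\Lambda,2^{n+2}]$. For such $n$, let $\delta$ be the largest distance from $a$ among the closer hyperplanes, or $\delta=0$ if there are none. There are finitely many hyperplanes and $2^n$ is small, so the closer ones share a point $a'$ with $|a-a'|\le C\delta$. In $B(a',3\cdot2^n)$ the domain coincides with its tangent cone at $a'$. Hence the integral over $S_n$ is $O(2^{-n}\delta)$. These errors form finitely many geometric series.
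\end{proof}

\subsection{Simply connected domains}
\begin{proof}[Proof of Theorem~\ref{thm:conformal}]
The functional $N$ is conformally invariant. The function $u=\min((\operatorname{Re}g^{-1})_+,T)$ has $N(u)=2\pi$, and $\int_\Omega\Phi(\nabla u)$ is the integral in \eqref{eq:conformal}. So \eqref{eq:conformal} is necessary. Testing with $\log|x-a|$, truncated to a long annulus inside $\Omega$, shows that $\int F=0$ is necessary.

Conversely, let $f$ map the unit disc conformally onto $\Omega$. The inequality on $\Omega$ is \eqref{eq:general} on the disc with $\Psi(w,\xi)=\Phi(\xi f'(w)/|f'(w)|)$. We check that $\cT<\infty$ there.

Let $|y|=1$ and $\zeta(w)=\log\bigl(i\frac{y-w}{y+w}\bigr)$, which maps the disc onto the strip. Apply Lemma~\ref{lem:trial} to $v=\min((-\operatorname{Re}\zeta)_+,T)$ with $T$ large; here $m_n=\pi$ for all small shells in the block. Up to boundedly many shells, each $\Omega_{I'}$ is mapped by $\zeta$ onto a rectangle. So $T_I(\nabla v)$ is bounded by \eqref{eq:conformal}. The two signs correspond to $g=f\circ\zeta^{-1}$ and $g(i\pi-\cdot)$, each composed with translations.

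Now let $\delta=1-|y|>0$. Shells with $2^n\ge\delta$ reduce to the boundary case by \eqref{eq:move}. For shells with $2^n\le\delta/8$, use for $v$ a truncation of $\log(1/|w-y|)$ that is constant outside $B(y,\delta/2)$. Koebe's bound $|f''/f'|\le C/\delta$ and $\int F=0$ show that $S_n$ contributes $O(2^n/\delta)$. Theorem~\ref{thm:main} now applies.
\end{proof}

\subsection{Two $C^1$ domains}
\begin{proof}[Proof of Theorem~\ref{thm:example}]
We have $\theta\to\pi$ and $\theta^{(j)}(s)=O(s^{-(j+1)/2})$ for $j\ge1$. So the boundary is $C^1$, and its curvature in $B(y,|y|/2)$ is $O(1/|y|)$.

First consider $y\in\Omega^c$ and shells with $2^n\le c_0|y|$, for a small fixed $c_0$. Put $\delta=\dist(y,\partial\Omega^c)$. The integral of $\Phi(K(x-y))$ over $S_n$ vanishes if $2^{n+1}\le\delta$. Otherwise it is $O(2^{-n}\delta+2^n/|y|)$, because $\cos2\vartheta$ has integral zero on every half-circle. These bounds have a bounded sum. Take a mollified $\log(|y|/|x-y|)$, cut off at distance comparable to $c_0|y|$. The curvature bound makes the mass of its Neumann datum uniformly bounded. By Lemma~\ref{lem:trial}, these shells also contribute a bounded amount to $\cT$. For shells with $2^n\ge|y|$ we move the centre to $0$. So both $\cP$ and $\cT$ are decided at the origin.

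Write $\theta=\pi+\eta$. Then $\int^S\eta=c\log S+O(1)$, $\int^S\eta^2=\frac12\log S+O(1)$, and $|\eta|^3$ is integrable. The test for $\cP$ at the origin is
\[
 \int^S\sin\theta(s)\dd s=-c\log S+O(1).
\]
Hence \eqref{eq:potential} holds exactly when $c=0$.

For \eqref{eq:mazya}, use the conformal coordinates $(s,\vartheta)$ of \eqref{eq:domain} and put
\[
 v=g(s)-\tfrac12g''(s)\vartheta^2,\qquad g'=1/\theta .
\]
Then $v_{ss}+v_{\vartheta\vartheta}=-\frac12g''''\vartheta^2=O(s^{-2})$. The flux per unit $s$ through the side $\vartheta=\theta/2$ is $v_\vartheta-\frac12\theta'v_s=O(s^{-5/2})$, and the other side is symmetric. The flux across the arc at level $s$ is $1+O(s^{-3/2})$.

Modify $v$ on unit intervals of $s$ so that it is constant for $s\le s_0$ and for $s\ge S$. This gives $v_S\in C^\infty(\overline{\Omega^c})$ with $N(v_S)\le C$. Moreover
\[
 \Phi(\nabla v)\dd x=\bigl[(v_s^2-v_\vartheta^2)\cos2\vartheta+2v_sv_\vartheta\sin2\vartheta\bigr]\dd s\dd\vartheta .
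\]
Here $v_s=1/\theta+O(s^{-3/2})$ and $v_\vartheta=\theta'\vartheta/\theta^2$. So the integral in $\vartheta$ equals $\theta^{-2}\sin\theta$, plus the derivative in $s$ of a bounded function of $\theta$, plus $O(s^{-3/2})$. Since $\theta^{-2}\sin\theta=-\pi^{-2}(\eta-2\eta^2/\pi)+O(|\eta|^3)$,
\[
 \int_{\Omega^c}\Phi(\nabla v_S)=-\pi^{-2}(c-1/\pi)\log S+O(1).
\]
If $c\ne1/\pi$, then \eqref{eq:mazya} fails. If $c=1/\pi$, the same computation bounds $T_I(\nabla v_S)$ uniformly. Lemma~\ref{lem:trial} then bounds $T_I(0)$, and Theorem~\ref{thm:main} gives \eqref{eq:mazya}.

Finally, if the extensions $w$ existed on $\Omega^0$, we could mollify them and apply \eqref{eq:potential} to their Laplacians. In the limit this would give \eqref{eq:mazya} on $\Omega^0$, which is false.
\end{proof}

\section{Limits of the results and open questions}\label{sec:scope}
For $d\ge3$, the Sobolev inequality enters through the upper bounds \eqref{eq:green} and the Poincar\'e inequality. The bounds \eqref{eq:green} are what limit the number of separated poles. We do not know whether point sources or dipoles suffice on domains without the embedding, such as those with outward cusps.

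In the plane, Theorem~\ref{thm:plane} has no geometric hypothesis, but its proof uses evenness. Integrands that are not even are covered here only on Lipschitz domains and on simply connected domains.

The criterion of Theorem~\ref{thm:main} involves the Green function. It is expressed by the shape of the domain alone under \eqref{eq:solid}. Theorem~\ref{thm:example} shows that the test $\cP<\infty$ cannot replace it on all $C^1$ domains. We have not determined the largest class of domains on which the two tests agree.

\end{document}
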